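\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sq}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\Ub}{\overline{\mathcal U}}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Map}{Map}

\begin{document}
\title[The homotopy type of a matroid Schubert variety]{A sign obstruction and the homotopy type of a matroid Schubert variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

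\begin{abstract}
We prove that the matroid of a complex vector configuration does not determine the homotopy type of its matroid Schubert variety. In every rank at least $4$, a single matroid can have arbitrarily many realizations over $\Q$ whose varieties are pairwise not homotopy equivalent. These varieties have the same suspension up to homotopy and the same cohomology ring in every multiplicative theory. We distinguish them by a sign which comes from the Hopf map.
\end{abstract}
\maketitle

\section{Introduction}
Let $v=(v_e)_{e\in E}$ be a finite family of nonzero, pairwise non proportional vectors spanning $\C^d$. Let $M$ be its matroid, which records the linearly independent subfamilies. We say that $v$ is a \emph{realization} of $M$.

The \emph{matroid Schubert variety} of $v$ is the closure
$$Y(v)=\overline{\{(\lambda(v_e))_{e\in E}\ |\ \lambda\in(\C^d)^*\}}\subset(\PP^1)^E .$$
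It is a projective variety of dimension $d$, in general singular.

Here we ask whether $M$ determines the homotopy type of $Y(v)$, and we find that it does not. For every $d\geq 4$ and $n\geq 1$ we construct a matroid of rank $d$ and $2^n$ realizations of it over $\Q$ whose varieties have the following properties.
\begin{enumerate}
\item Their suspensions are homotopy equivalent, their rational homotopy types agree, and so do their cohomology rings in every multiplicative cohomology theory.
\item No two of them are homotopy equivalent. In particular no two are homeomorphic.
\end{enumerate}
The first property holds for all the realizations of any matroid and is elementary. The second is Theorem \ref{main}, our main result. We do not know what happens in rank $3$.

The invariant we use is a monomial in the maximal minors of $v$ whose square is forced by $M$ to be $1$. We show that, for a certain class of such monomials, the value is a homotopy invariant.

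We begin with what is known. For the complement of a complex hyperplane arrangement, the matroid determines the cohomology ring by Orlik and Solomon \cite{OS}, but not the homotopy type by Rybnikov \cite{Ryb}. Line arrangements over $\Q$ with the same matroid, whose embeddings are distinguished by a sign, were found by Guerville-Ball\'e and Viu-Sos \cite{GV}. These results rest on loops in the complement, whereas $Y(v)$ is simply connected.

The varieties $Y(v)$ were studied by Ardila and Boocher \cite{AB}, who expressed their main algebraic invariants in terms of $M$. Huh and Wang \cite{HW} identified their cohomology with the graded M\"obius algebra of $M$ in their proof of the top-heavy conjecture for realizable matroids. Their intersection cohomology is combinatorial too (see \cite{PXY} and \cite{BHMPW}). For real $v$, Jiang and Li \cite{JL} described the real points of $Y(v)$ by means of a zonotope. To our knowledge, no two realizations of one matroid were known to give complex varieties which are not homeomorphic.

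Our method starts from the maps of $Y(v)$ to spheres given by the independent subsets of $E$. Two subsets with the same span give maps which differ by an invertible matrix. A path from the identity to this matrix gives a homotopy between the two maps, and changing the path so that the logarithm of the determinant changes by $2\pi i$ alters this homotopy by the Hopf map. In this way a homotopy equivalence produces square roots of ratios of minors. The relations among bases which intervene are those of the Tutte group of Dress and Wenzel \cite{DW}, and the resulting invariant is of the same kind as the Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{CN}.

The difficulty is that these square roots respect only some of the Tutte relations. To deal with the others we enlarge the configuration to the set of all the points of a projective space over a field of characteristic zero. There the missing relations admit a canonical correction, and only finitely many points are needed to write it down in any given case.

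The paper is organized as follows. Section \ref{sec:rec} contains the basic facts on $Y(v)$ and property (1). In Section \ref{sec:rel} we define two groups of relations $\Sq\subset\U$ among the bases of a matroid, and we obtain our obstruction (Theorem \ref{obstruction}). In Section \ref{sec:frames}, which uses only linear algebra, we compare these two groups for a whole projective space (Theorem \ref{correction}). In Section \ref{sec:sign} we construct the realizations and prove Theorem \ref{main}.

\section{Matroid Schubert varieties, recollections}\label{sec:rec}

Let $v$ be a realization of $M$ and put $Y=Y(v)$. A \emph{flat} is a subset $F\subset E$ which contains every $e$ such that $v_e$ lies in the span $V_F$ of the vectors indexed by $F$. Its rank is $\rk F=\dim V_F$. We call \emph{points} the elements of $E$ and \emph{lines} the flats of rank $2$, and we write $F\vee G$ for the smallest flat containing $F$ and $G$.

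We regard $\PP^1=\C\cup\{\infty\}$ as a sphere with base point $\infty$, so that its $k$-th smash power is $S^{2k}=\C^k\cup\{\infty\}$. For an ordered independent set $I=(e_1,\dots,e_k)$, the smash product of the coordinates $z_{e_1},\dots,z_{e_k}$ is a map
$$\varphi_I:Y\to S^{2k}.$$

The linear relations among the $v_e$ continue to hold on $Y$ in the following sense. If $z\in Y$ has finite coordinates on a subset of $E$, then its coordinates on the flat spanned by this subset are finite, and they are the values of a linear form. Hence, if $I$ and $J$ are ordered bases of the same flat and $A\in GL_k(\C)$ expresses the vectors of $J$ in terms of those of $I$, we have
\begin{equation}\label{change}\varphi_J=A\,\varphi_I .\end{equation}
Since $GL_k(\C)$ is connected, the homotopy class of $\varphi_I$ depends only on the flat $F$ spanned by $I$. We denote it by $\varphi_F$.

Let $h^*$ be the cohomology theory of a homotopy commutative ring spectrum. We denote by $y_F\in h^{2\rk F}(Y)$ the pull back under $\varphi_F$ of the standard generator of the reduced cohomology of the sphere, and we put $y_\emptyset=1$. For rational cohomology the second part of the next statement is in \cite{HW}, and the cells used in the proof are described in \cite{PXY}.

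\begin{proposition}\label{basic}
\begin{enumerate}
\item The sum of the suspensions of the maps $\varphi_F$ is a homotopy equivalence
$$\Sigma Y\to\bigvee_{F\neq\emptyset}S^{2\rk F+1}.$$
\item The classes $y_F$ are a basis of $h^*(Y)$ over $h^*(\mathrm{pt})$, and
$$y_Fy_G=\begin{cases}y_{F\vee G}&\text{if }\rk(F\vee G)=\rk F+\rk G,\\ 0&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{proposition}
\begin{proof}
For $z\in Y$ the set $\{e\,|\,z_e\neq\infty\}$ is a flat. The set of the $z$ which give a fixed flat $F$ is identified with $V_F^*$. To see that every linear form on $V_F$ occurs, extend it to a form $\lambda$ on $\C^d$, choose a form $\mu$ which vanishes on $v_e$ exactly for $e\in F$, and take the limit of $\lambda+s\mu$ for $s\to\infty$.

Let $Y_k$ be the union of these cells for $\rk F\leq k$. It is a closed subvariety, and for $k\geq1$ the quotient $Y_k/Y_{k-1}$ is a wedge of $2k$-spheres indexed by the flats of rank $k$. If $\rk F=k$, the restriction of $\varphi_F$ to $Y_k$ is the projection onto the sphere indexed by $F$. So the map in (1) is a homology isomorphism between simply connected finite complexes. This proves (1), and it also shows that the $y_F$ are a basis.

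By construction $y_F$ is the product of the $y_e$ over any basis of $F$. Moreover $y_e^2=0$, since the diagonal $S^2\to S^2\wedge S^2$ is null homotopic. Every $e\in F$ belongs to a basis of $F$, so $y_Fy_e=0$ for $e\in F$, while $y_Fy_e=y_{F\vee e}$ for $e\notin F$. The formula follows.
\end{proof}

\begin{remark}
The variety $Y$ is projective and paved by affine spaces, so it is simply connected and $H^k(Y,\Q)$ is pure of weight $k$. A complex variety with this purity property is formal over $\Q$ \cite{CH}. Thus $M$ also determines the rational homotopy type of $Y$.
\end{remark}

In the rest of the paper $y_F$ denotes the class in $H^*(Y,\Z)$.

\section{Two groups of relations}\label{sec:rel}

Let $\LL(M)$ be the free abelian group on the unordered bases of $M$. We write $[B]$ for the generator given by a basis $B$, and $[I,N]$ for $[I\cup N]$.

Let $I,J$ be two bases of the same flat, and let $N,N'$ be two sets each of which completes $I$, hence also $J$, to a basis of $M$. We set
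$$\langle I,J;N,N'\rangle=[I,N]-[J,N]-[I,N']+[J,N'].$$

\begin{definition}\label{groups}
\begin{enumerate}
\item The group $\Sq(M)\subset \LL(M)$ is generated by the elements $\langle I,J;N,N'\rangle$ such that $N$ and $N'$ span the same flat.
\item The group $\U(M)\subset \LL(M)$ is generated by $\Sq(M)$ and by the elements $\langle I,J;N,N'\rangle$ such that $N$ and $N'$ are single points.
\end{enumerate}
\end{definition}

The quotient $\LL(M)/\U(M)$ is an unsigned version of the Tutte group of \cite{DW}, in its presentation by bases.

Two realizations $v,v'$ of $M$ give a character
$$\chi_{v,v'}:\LL(M)\to\C^*,\qquad [B]\mapsto\frac{\det(v'_e)_{e\in B}}{\det(v_e)_{e\in B}},$$
where the two determinants are computed with the same order on $B$. In any realization the ratio between the determinants of $(I,N)$ and $(J,N)$ does not depend on $N$. Therefore
\begin{equation}\label{trivial}\chi_{v,v'}=1\quad\text{on }\U(M).\end{equation}
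In particular $\chi_{v,v'}(t)=\pm1$ if $2t\in\Sq(M)$. This sign is our obstruction.

\begin{theorem}\label{obstruction}
Let $v,v'$ be realizations of a matroid $M$ of rank $d\geq2$, and let $M_1$ be the restriction of $M$ to a spanning subset $E_1\subset E$. Assume that there is a continuous map $f:Y(v)\to Y(v')$ such that $f^*y_e=y_e$ for all $e\in E_1$. Then $\chi_{v,v'}(t)=1$ for every $t\in\LL(M_1)$ such that $2t\in\Sq(M_1)$.
\end{theorem}
\begin{proof}
Put $Y=Y(v)$. All the independent sets in this proof are ordered subsets of $E_1$. We keep the notation $\varphi_I$ for the maps defined by $v$, and we denote by $\psi_I:Y\to S^{2|I|}$ the composition of $f$ with the corresponding map defined by $v'$.

Let $T$ be obtained from $S^2$ by attaching cells of dimension at least $5$ so as to kill $\pi_i$ for all $i\geq4$. For $e\in E_1$ the maps $\varphi_e,\psi_e:Y\to T$ agree on $H^2$. The only further obstruction to a homotopy between them lies in $H^3(Y,\pi_3(T))=0$. We fix a homotopy $H_e$ from $\varphi_e$ to $\psi_e$. For $|I|=k$, the smash product of the $H_e$ with $e\in I$ is a path $H_I$ from $\varphi_I$ to $\psi_I$ in the space
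$$\mathcal M_k=\Map(Y,T^{\wedge k}).$$

Let us look at $\mathcal M_d$. The complex $T^{\wedge d}$ is obtained from $S^{2d}$ by attaching cells of dimension at least $2d+3$, and $Y$ has real dimension $2d$. So the pair $(\mathcal M_d,\Map(Y,S^{2d}))$ is $2$-connected. By Freudenthal's theorem, the fundamental group of every component of $\Map(Y,S^{2d})$ is the stable cohomotopy group $\pi^{2d-1}_s(Y)$. By Proposition \ref{basic}(1), for every basis $B$ the map $\varphi_B$ identifies this group with
$$\pi_s^{2d-1}(S^{2d})=\Z/2\Z .$$
Thus every loop $\omega$ in $\mathcal M_d$ has a class $|\omega|\in\Z/2\Z$, which is additive and invariant under free homotopy.

The $J$-homomorphism sends a generator of $\pi_1(GL_d(\C))$ to the stable Hopf map \cite{Wh}. Hence, if $A_s$ is a loop in $GL_d(\C)$, the class of the loop $A_s\varphi_B$ is the winding number of $\det A_s$ modulo $2$. The same holds for $A_s\psi_B$, since $\psi_B$ is homotopic to $\varphi_B$ as a map to $S^{2d}$.

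Now let $I,J$ be bases of the same flat of rank $k$. By \eqref{change} we have $\varphi_J=A\varphi_I$ and $\psi_J=A'\psi_I$, where $A$ and $A'$ are the matrices given by $v$ and $v'$. Choose paths $A_s$ and $A'_s$ in $GL_k(\C)$ from the identity to $A$ and $A'$. They determine logarithms of $\det A$ and $\det A'$, and a loop $\omega(I,J)$ in $\mathcal M_k$, namely
$$\varphi_I\xrightarrow{\ H_I\ }\psi_I\xrightarrow{\ A'_s\psi_I\ }\psi_J\xleftarrow{\ H_J\ }\varphi_J\xleftarrow{\ A_s\varphi_I\ }\varphi_I .$$
For $k=d$ we set
$$c(I,J)=|\omega(I,J)|+\frac{\log\det A'-\log\det A}{2\pi i}\ \in\ \C/2\Z .$$
A different choice of the paths changes the two summands by integers of the same parity, so $c(I,J)$ is well defined. We need three properties of it.

First, by concatenating the paths we get $c(I,J)+c(J,K)=c(I,K)$.

Second, $c(I,J)=0$ if $J$ is a reordering of $I$. In this case $A=A'$ is a permutation matrix and we take $A_s=A'_s$. The permutation acts on the pair $(T^{\wedge d},S^{2d})$ and carries $H_I$ to $H_J$. Deform $H_I$, with fixed end points, to a path $\widetilde H$ in $\Map(Y,S^{2d})$. Then $H_J$ is deformed to $A\widetilde H$, and $\omega(I,J)$ becomes the boundary of the square $A_s\widetilde H$.

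Third, let $I,J$ span the same flat and let $N,N'$ be two complements which span the same flat. We claim that
\begin{equation}\label{square}c(IN,JN)=c(IN',JN').\end{equation}
We compute both sides with the paths $A_s\oplus1$ and $A'_s\oplus1$, so that the logarithms are the same. The loop $\omega(IN,JN)$ is the smash product of $\omega(I,J)$ with a loop which runs along $H_N$ and back. It is therefore homotopic to $\omega(I,J)\wedge\varphi_N$. In the same way $\omega(IN',JN')$ is homotopic to $\omega(I,J)\wedge\varphi_{N'}$. Since $\varphi_N$ and $\varphi_{N'}$ are homotopic, \eqref{square} follows.

Fix a basis $B_0$ of $M_1$. By the first two properties, $g([B])=c(B_0,B)$ defines a homomorphism $g:\LL(M_1)\to\C/2\Z$. By the third, $g$ vanishes on $\Sq(M_1)$. By construction
$$\exp(2\pi i\,g([B]))=\chi_{v,v'}([B]-[B_0]).$$
If $2t\in\Sq(M_1)$, the sum of the coefficients of $t$ is zero, so $\chi_{v,v'}(t)=\exp(2\pi i\,g(t))$. On the other hand $2g(t)=0$ in $\C/2\Z$, which means that $g(t)$ is the class of an integer. Hence $\chi_{v,v'}(t)=1$.
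\end{proof}

\section{Frames over a field}\label{sec:frames}

In this section $d\geq4$, $K$ is a field of characteristic zero and $V=K^d$. We apply Definition \ref{groups} to the infinite matroid of all the points of $\PP(V)$, and we obtain groups
$$\Sq_K\subset\U_K\subset\LL_K .$$
They are the unions of the corresponding groups over the finite spanning subsets of $\PP(V)$. We call \emph{frames} the bases of this matroid, and we denote a point by any vector which represents it. We set
$$\G_K=\LL_K/(\Sq_K+2\U_K),\qquad \Ub_K=\U_K/(\Sq_K+2\U_K)\subset\G_K .$$
The group $\Ub_K$ is annihilated by $2$.

An \emph{antiflag} is a pair $(a,H)$, where $a\in\PP(V)$ and $H$ is a hyperplane not containing $a$. Any function $\Theta$ from the antiflags to an abelian group gives a homomorphism on $\LL_K$, which we denote by the same letter:
\begin{equation}\label{extend}\Theta([B])=\sum_{a\in B}\Theta\big(a,\operatorname{span}(B\setminus\{a\})\big).\end{equation}
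This homomorphism vanishes on $\Sq_K$, because in each generator of $\Sq_K$ the antiflags cancel in pairs. We shall see that, modulo $2$, the antiflags account for the whole difference between $\U_K$ and $\Sq_K$. As in Gleason's theorem on frame functions \cite{Gl}, the argument needs some room, and this is where the bound on $d$ enters.

Fix a nonzero vector $a\in V$. We identify the hyperplanes not containing $a$ with the points of the affine space
$$\mathbb A_a=\{\alpha\in V^*\,|\,\alpha(a)=1\}.$$
Its space of translations $W_a=\{\gamma\in V^*\,|\,\gamma(a)=0\}$ has dimension $d-1\geq3$.

Take $\alpha\in\mathbb A_a$, a nonzero $\gamma\in W_a$, and $c\in V$ with $\alpha(c)=0$ and $\gamma(c)=1$. For a basis $R$ of $\ker\alpha\cap\ker\gamma$ we set
$$m_\gamma(\alpha,c)=[a,c-a,R]-[a,c,R]\in\G_K .$$
This does not depend on $R$, by the relations in $\Sq_K$. The hyperplane opposite to $a$ is $\alpha$ in the frame $\{a,c\}\cup R$, and $\alpha+\gamma$ in the frame $\{a,c-a\}\cup R$.

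We say that $\alpha,\alpha'\in\mathbb A_a$ are \emph{$\gamma$-adjacent} if $\alpha'-\alpha$ and $\gamma$ are linearly independent. In this case there is a vector $c$ with $\alpha(c)=\alpha'(c)=0$ and $\gamma(c)=1$, and we put
\begin{equation}\label{rho}\rho_\gamma(\alpha,\alpha')=m_\gamma(\alpha',c)-m_\gamma(\alpha,c).\end{equation}
This is the class of a generator of $\U_K$, relative to the hyperplane $\ker\gamma$ and to the points $c-a$ and $c$. So it lies in $\Ub_K$.

The element \eqref{rho} does not depend on $c$. Indeed another choice is $c+w$, where $w\neq0$ lies in $\ker\alpha\cap\ker\alpha'\cap\ker\gamma$. Take a basis $R_0$ of this space containing $w$, and a vector $b$ with $\alpha(b)=\gamma(b)=0$ and $\alpha'(b)=1$. We may use $R=\{b\}\cup R_0$ for $\alpha$ and $R=\{b-a\}\cup R_0$ for $\alpha'$. The change in \eqref{rho} is then the difference of the two elements
$$\big\langle\{a,b-a\},\{a,b\};\ \{x+w\}\cup R_0,\{x\}\cup R_0\big\rangle,\qquad x=c-a,\quad x=c,$$
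and both belong to $\Sq_K$.

\begin{proposition}\label{potential}
There is a function $f_a:\mathbb A_a\to\Ub_K$, unique up to an additive constant, such that
\begin{equation}\label{second}f_a(\alpha'+\gamma)-f_a(\alpha')-f_a(\alpha+\gamma)+f_a(\alpha)=\rho_\gamma(\alpha,\alpha')\end{equation}
whenever $\alpha$ and $\alpha'$ are $\gamma$-adjacent. The uniqueness still holds if both sides are mapped to another group annihilated by $2$.
\end{proposition}
\begin{proof}
For a fixed $\gamma\neq0$ the graph of $\gamma$-adjacency is connected. So, if $\delta$ is the difference of two solutions, $\delta(\alpha+\gamma)-\delta(\alpha)$ depends only on $\gamma$. It is then additive in $\gamma$, and it vanishes because $W_a=2W_a$. This proves the uniqueness. We prove the existence in three steps.

\smallskip
\emph{Step 1.} If $\alpha'-\alpha$, $\alpha''-\alpha$ and $\gamma$ are linearly independent, a single vector $c$ can be used for the three pairs, and we get
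$$\rho_\gamma(\alpha,\alpha')+\rho_\gamma(\alpha',\alpha'')=\rho_\gamma(\alpha,\alpha'').$$
Let $(\alpha_i)$ be a closed walk in the graph of $\gamma$-adjacency. Since $\dim \mathbb A_a\geq3$ and $K$ is infinite, there is a point of $\mathbb A_a$ outside the planes $\alpha_i+\operatorname{span}(\alpha_{i+1}-\alpha_i,\gamma)$. Taking the cone from this point, we see that the sum of $\rho_\gamma$ along the walk is zero. Hence there is a function $r_\gamma:\mathbb A_a\to\Ub_K$, determined up to a constant, such that
$$\rho_\gamma(\alpha,\alpha')=r_\gamma(\alpha')-r_\gamma(\alpha).$$

\smallskip
\emph{Step 2.} We claim that, if $\gamma,\gamma'\in W_a$ are linearly independent, the function
\begin{equation}\label{defect}\alpha\mapsto r_\gamma(\alpha)+r_{\gamma'}(\alpha+\gamma)-r_{\gamma+\gamma'}(\alpha)\end{equation}
is constant. It suffices to compare its values at $\alpha$ and $\alpha'$ when $\alpha'-\alpha,\gamma,\gamma'$ are linearly independent, because any two points of $\mathbb A_a$ are joined by two such steps.

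Choose $c,c'\in\ker\alpha\cap\ker\alpha'$ dual to $\gamma,\gamma'$, and a basis $R$ of $\ker\alpha\cap\ker\gamma\cap\ker\gamma'$. Then
\begin{align*}
m_\gamma(\alpha,c)&=[a,c-a,c',R]-[a,c,c',R],\\
m_{\gamma'}(\alpha+\gamma,c')&=[a,c-a,c'-a,R]-[a,c-a,c',R],\\
m_{\gamma+\gamma'}(\alpha,c)&=[a,c-a,c'-c,R]-[a,c,c'-c,R].
\end{align*}
Put $N=\{a\}\cup R$. The sum of the first two lines minus the third is
$$\big([c-a,c'-a,N]-[c-a,c'-c,N]\big)-\big([c,c',N]-[c,c'-c,N]\big).$$
In each parenthesis the two pairs of points span the same line. Replacing $\alpha$ by $\alpha'$ only replaces $N$ by another basis of $\ker\gamma\cap\ker\gamma'$, so it does not change this expression modulo $\Sq_K$. By \eqref{rho} and Step 1, the function \eqref{defect} takes the same value at $\alpha$ and $\alpha'$.

\smallskip
\emph{Step 3.} Put $r_0=0$ and consider the permutations
$$\tau_\gamma(\alpha,u)=(\alpha+\gamma,\ u+r_\gamma(\alpha))$$
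of $\mathbb A_a\times\Ub_K$. They commute with the translations by $\Ub_K$, and we write $\sim$ for equality up to such a translation. By Step 2 we have $\tau_\gamma\tau_{\gamma'}\sim\tau_{\gamma+\gamma'}$ for independent $\gamma,\gamma'$. The same holds if $\gamma,\gamma'$ are nonzero and proportional, since for $\gamma''$ independent of $\gamma$
$$\tau_\gamma\tau_{\gamma'}\tau_{\gamma''}\sim\tau_\gamma\tau_{\gamma'+\gamma''}\sim\tau_{\gamma+\gamma'+\gamma''}\sim\tau_{\gamma+\gamma'}\tau_{\gamma''}.$$
Thus the $\tau_\gamma$ and the translations generate a central extension of $W_a$ by $\Ub_K$. Its commutator is a biadditive map $W_a\times W_a\to\Ub_K$, which vanishes because $W_a=2W_a$. So the extension is abelian.

As $2\Ub_K=0$, it follows that $\gamma\mapsto\tau_{\gamma/2}^2$ is a homomorphism. Since $\tau_{\gamma/2}^2\sim\tau_\gamma$, we can change each $r_\gamma$ by a constant so that \eqref{defect} vanishes for all $\gamma,\gamma'$. Fix $\alpha_0\in\mathbb A_a$ and put $f_a(\alpha)=r_{\alpha-\alpha_0}(\alpha_0)$. Then $f_a(\alpha+\gamma)-f_a(\alpha)=r_\gamma(\alpha)$, and \eqref{second} holds.
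\end{proof}

We normalize $f_a$ by requiring that it vanish at the first coordinate hyperplane which does not contain $a$.

\begin{definition}
For $\alpha\in\mathbb A_a$ we set $\Theta_K(a,\ker\alpha)=f_a(\alpha)\in\Ub_K$.
\end{definition}

If we multiply $a$ and $c$ by a scalar and divide $\alpha$ and $\gamma$ by it, the frames in $m_\gamma(\alpha,c)$ do not change. So, by uniqueness, $\Theta_K$ is a function of the antiflag alone. The uniqueness also shows that $\Theta_K$ is \emph{compatible with field extensions}: if $K\subset K'$ and $(a,H)$ is defined over $K$, then $\Theta_{K'}(a,H)$ is the image of $\Theta_K(a,H)$ in $\Ub_{K'}$.

\begin{theorem}\label{correction}
For every $u\in\U_K$, the element $\Theta_K(u)$ is the class of $u$ in $\Ub_K$.
\end{theorem}
\begin{proof}
Let $P:\LL_K\to\G_K$ be the quotient map minus $\Theta_K$. We have to show that $P$ vanishes on $\U_K$, and we know that it vanishes on $\Sq_K$.

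Fix a hyperplane $\ker\gamma$, and represent the points outside it by vectors $c$ with $\gamma(c)=1$. For a basis $I$ of $\ker\gamma$ put
$$\mu_I(c,c')=P([I,c'])-P([I,c]).$$
It remains to prove that $\mu_I$ does not depend on $I$. Clearly
\begin{equation}\label{additive}\mu_I(c,c')+\mu_I(c',c'')=\mu_I(c,c'').\end{equation}

Assume first that $I$ contains the point $a=c-c'$, and let $\alpha\in\mathbb A_a$ vanish on $c$ and on the other points of $I$. For each of these other points the opposite hyperplane is the same in the two frames. Therefore
$$\mu_I(c,c')=m_\gamma(\alpha,c)-f_a(\alpha+\gamma)+f_a(\alpha)-\Theta_K(c',\ker\gamma)+\Theta_K(c,\ker\gamma).$$
Another basis containing $a$ gives a form $\alpha'$ with $\alpha'(c)=0$, so $\alpha'$ is equal or $\gamma$-adjacent to $\alpha$. By \eqref{rho} and \eqref{second} the right hand side is the same for $\alpha$ and $\alpha'$. We denote this common value by $\nu(c,c')$, and we put $\nu(c,c)=0$.

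By \eqref{additive}, the function $\nu$ is additive along every affine line, and its sum around every parallelogram is zero. Let us show that its sum around every triangle is zero as well. For independent $a,b\in\ker\gamma$ set
$$\Delta(c;a,b)=\nu(c,c-a)+\nu(c-a,c-a-b)-\nu(c,c-a-b).$$
Complete $\{a,b\}$ by a set $R$ to a basis $I$ of $\ker\gamma$, and let $J=\{a+b,b\}\cup R$. Then
$$\Delta(c;a,b)=\mu_I(c,c-a-b)-\mu_J(c,c-a-b)=P\big(\langle I,J;c-a-b,c\rangle\big),$$
so this element lies in $\Ub_K$.

For $w\in R$ and any $x$ with $\gamma(x)=1$, the class of $[I,x]-[J,x]$ modulo $\Sq_K$ does not change when $x$ is replaced by $x+w$. Hence $\Delta(c+w;a,b)=\Delta(c;a,b)$. The set $R$ can be chosen to contain any vector of $\ker\gamma$ outside the span of $a$ and $b$, and these vectors generate the group $\ker\gamma$ because $d\geq4$. So $\Delta(c;a,b)=\Delta(a,b)$ does not depend on $c$.

A triangle is the union of a parallelogram and of two translates of the triangle of half its size. It follows that
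$$\Delta(a,b)=2\Delta(a/2,b/2)=0 .$$
Thus the sum of $\nu$ along a polygonal path depends only on its end points. Given any $I$, join $c$ to $c'$ by a path whose sides are parallel to the vectors of $I$. By \eqref{additive} we get $\mu_I(c,c')=\nu(c,c')$, which does not depend on $I$.
\end{proof}

We shall also use the classical multiplicativity of the cross ratio, in the following form. Let $\e_1,\dots,\e_d$ be the standard basis of $V$. In the rest of this section the points $\e_4,\dots,\e_d$ belong to every frame, and we omit them from the notation. For $x\in K^*$ put
$$\lambda_1(x)=[\e_1,\ \e_1-x\e_2,\ \e_3]-[\e_2,\ \e_1-x\e_2,\ \e_3],\qquad \ell(x)=\lambda_1(x)-\lambda_1(1).$$

\begin{proposition}\label{cross}
For $x,y\in K^*$ we have $\ell(xy)-\ell(x)-\ell(y)\in\U_K$.
\end{proposition}
\begin{proof}
Define $\lambda_2$ and $\lambda_3$ by permuting the indices $1,2,3$ cyclically. If $xyz=1$, the points $p=\e_1-x\e_2$, $q=\e_2-y\e_3$ and $r=\e_3-z\e_1$ are collinear. Modulo $\U_K$ we have
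\begin{align*}
\lambda_1(x)&\equiv[\e_1,p,q]-[\e_2,p,q],\\
\lambda_2(y)&\equiv[\e_2,q,r]-[\e_3,q,r]\equiv[\e_2,p,q]-[\e_3,p,q],\\
\lambda_3(z)&\equiv[\e_3,r,p]-[\e_1,r,p]\equiv[\e_3,p,q]-[\e_1,p,q],
\end{align*}
where each congruence uses a single generator. So $\lambda_1(x)+\lambda_2(y)\equiv-\lambda_3(z)$ depends only on $xy$. In particular
$$\lambda_1(xy)+\lambda_2(1)\equiv\lambda_1(x)+\lambda_2(y),\qquad \lambda_1(y)+\lambda_2(1)\equiv\lambda_1(1)+\lambda_2(y).$$
The difference of these two congruences is our statement.
\end{proof}

\section{A change of sign and the homotopy type of $Y(v)$}\label{sec:sign}

Fix $d\geq4$ and $n\geq1$. Take independent variables $x_{ij}$, for $1\leq i\leq n$ and $1\leq j\leq d$, and put
$$x_{i0}=x_{i1}\cdots x_{id}.$$
Let $K$ be the field generated over $\Q$ by the variables, and let $k$ be the subfield generated by their squares. The fields $K_{ij}=k(x_{ij})$, for $0\leq j\leq d$, are distinct quadratic extensions of $k$. We are going to change the sign of $x_{i0}$ while keeping $x_{i1},\dots,x_{id}$ fixed. No automorphism of $K$ does this, but we shall see that $d$ points are too few to detect the difference.

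\begin{proposition}\label{marked}
There are a matroid $M_1$ of rank $d$, realizations $v^\varepsilon$ of $M_1$ over $\Q$ indexed by $\varepsilon\in\{\pm1\}^n$, and elements $t_1,\dots,t_n\in\LL(M_1)$, such that
$$2t_i\in\Sq(M_1)\qquad\text{and}\qquad\chi_{v^\varepsilon,v^{\varepsilon'}}(t_i)=\varepsilon_i\varepsilon'_i$$
for all $i,\varepsilon,\varepsilon'$.
\end{proposition}
\begin{proof}
We regard $\LL_k$ and the $\LL_{K_{ij}}$ as subgroups of $\LL_K$. By Proposition \ref{cross},
$$u_{ij}=2\ell(x_{ij})-\ell(x_{ij}^2)\in\U_{K_{ij}},\qquad u_i=\ell(x_{i0}^2)-\sum_{j=1}^d\ell(x_{ij}^2)\in\U_k .$$
If we set $s_i=\ell(x_{i0})-\sum_{j=1}^d\ell(x_{ij})$, we have
\begin{equation}\label{twice}2s_i=u_i+u_{i0}-\sum_{j=1}^du_{ij}.\end{equation}

For each antiflag defined over $k$, choose a representative in $\U_k$ of its image under $\Theta_k$. For each antiflag defined over some $K_{ij}$ but not over $k$, choose a representative in $\U_{K_{ij}}$ of its image under $\Theta_{K_{ij}}$. By \eqref{extend} these choices give a homomorphism
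$$\theta:\sum_{i,j}\LL_{K_{ij}}\to\sum_{i,j}\U_{K_{ij}} .$$
By Theorem \ref{correction} and the compatibility with field extensions, there are $w_{ij}\in\U_{K_{ij}}$ and $w_i\in\U_k$ such that
\begin{equation}\label{lift}u_{ij}-\theta(u_{ij})-2w_{ij}\in\Sq_{K_{ij}},\qquad u_i-\theta(u_i)-2w_i\in\Sq_k .\end{equation}
We define
$$t_i=s_i-\theta(s_i)-w_i-w_{i0}+\sum_{j=1}^dw_{ij}.$$
Then $t_i-s_i$ lies in the sum of the groups $\U_{K_{hj}}$, and by \eqref{twice} and \eqref{lift} the element $2t_i$ lies in the sum of the groups $\Sq_{K_{hj}}$.

Write each $t_i-s_i$ and each $2t_i$ in terms of the generators of these groups. Let $E_1\subset\PP(K^d)$ be the finite set of the points which appear in these expressions or in the $s_i$, and let $M_1$ be its matroid. Then
\begin{equation}\label{final}t_i-s_i\in\U(M_1),\qquad 2t_i\in\Sq(M_1),\end{equation}
and every point of $E_1$ is defined either over $k$ or over exactly one of the fields $K_{ij}$.

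Represent $e\in E_1$ by the vector $v_e$ whose first nonzero coordinate is $1$. If $e$ is defined over $K_{i0}$ for some $i$ with $\varepsilon_i=-1$, let $v_e^\varepsilon$ be the conjugate of $v_e$ over $k$. Otherwise let $v_e^\varepsilon=v_e$.

We claim that the matroid of $v^\varepsilon$ is $M_1$. Let $B\subset E_1$ have at most $d$ elements. Say that $K_{ij}$ occurs if it is the field of definition of a point of $B$. For each $i$ such that $\varepsilon_i=-1$ and $K_{i0}$ occurs, there is an index $j(i)\geq1$ such that $K_{i,j(i)}$ does not occur. Let $\sigma$ be the automorphism of $K$ which changes the signs of these variables $x_{i,j(i)}$ and fixes the other variables. Then $\sigma(v_e)=v_e^\varepsilon$ for all $e\in B$. So $B$ is independent for $v^\varepsilon$ if and only if it is independent for $v$, as claimed.

By \eqref{trivial} and \eqref{final}, the character $\chi_{v^\varepsilon,v^{\varepsilon'}}$, which here takes values in $K^*$, has the same value on $t_i$ and on $s_i$. The two frames in $\lambda_1(x)$ have determinants $-x$ and $-1$, and the only point of $s_i$ whose vector depends on $\varepsilon$ is represented by $\e_1-\varepsilon_ix_{i0}\e_2$. Hence this value is $\varepsilon_i\varepsilon'_i$.

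Finally we give the variables rational values at which the coordinates of all the $v^\varepsilon$ are defined and their nonzero maximal minors do not vanish. This changes neither the matroid nor the values $\varepsilon_i\varepsilon'_i$.
\end{proof}

Theorem \ref{obstruction} concerns the maps which preserve the classes $y_e$. To reduce to this case we add some points. Let $F$ be a flat of rank at least $2$ in a realization over $\Q$. By a \emph{generic point of $F$} we mean a rational vector of $V_F$ which lies in $V_G$ only for the flats $G\supset F$. Such vectors exist, and the matroid obtained by adding one of them depends only on the original matroid and on $F$. So we can perform this operation on all the $v^\varepsilon$ at the same time.

First, for each pair of points of $E_1$, we add a generic point of the line joining them. Let $E_2$ be the resulting set. Next we attach some number of \emph{new lines} to each $e\in E_2$. To attach a new line to $e$ means to add a generic point $p$ of the whole space, and then a generic point of the line $e\vee p$. A point added in this way lies on exactly one line with more than two points.

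For a point $e$ set
$$\kappa(e)=1+\sum_{F}(|F|-2),$$
where $F$ runs over the lines through $e$. Attaching a new line to $e$ increases $\kappa(e)$ by one and does not change $\kappa$ at the other points already present. We can thus arrange that the numbers $\kappa(e)$, for $e\in E_2$, are distinct and larger than $|E_2|$. The remaining points have $\kappa=2$. We denote by $M$ the matroid so obtained and by $E$ its set of points, and we still write $v^\varepsilon$ for its realizations.

\begin{proposition}\label{rigid}
Let $\Phi:H^*(Y(v^{\varepsilon'}),\Z)\to H^*(Y(v^{\varepsilon}),\Z)$ be an isomorphism of graded rings. Then either $\Phi(y_e)=y_e$ for all $e\in E_1$, or $\Phi(y_e)=-y_e$ for all $e\in E_1$.
\end{proposition}
\begin{proof}
We identify the two rings by Proposition \ref{basic}. For $u\in H^2$ let $\kappa(u)$ be the rank of the kernel of the multiplication by $u$ from $H^2$ to $H^4$. The multiplication by $y_e$ has rank equal to the number of lines through $e$, so $\kappa(y_e)=\kappa(e)$.

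Let $u=\sum u_ey_e$ satisfy $u^2=0$, and assume that its support has at least two points. We show that $\kappa(u)\leq|E_2|$. No line $F$ meets the support in exactly two points, since otherwise $y_F$ would appear in $u^2$. By the Sylvester--Gallai theorem, a finite subset of a real projective space with this property is collinear. So the support has at least three points and is contained in a line $F$.

Let $w=\sum w_ey_e$ satisfy $uw=0$. If $b$ is in the support of $u$, $p\notin F$, and $\{b,p\}$ is a line, then the coefficient of $y_{\{b,p\}}$ in $uw$ is $u_bw_p$, so $w_p=0$. If $F$ is a new line, such a point $b$ exists for every $p\notin F$, and $\kappa(u)\leq3$. Otherwise $F\subset E_2$, such a point $b$ exists for every $p\notin E_2$, and $\kappa(u)\leq|E_2|$.

It follows that, for $e\in E_2$, the only primitive classes $u$ with $u^2=0$ and $\kappa(u)=\kappa(e)$ are $\pm y_e$. Hence $\Phi(y_e)=\pm y_e$. Given $b,c\in E_1$, there is a third point $e\in E_2$ on their line. The relation $y_ey_b=y_ey_c\neq0$ shows that the signs at $b$ and $c$ are equal.
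\end{proof}

We can now answer the question raised in the Introduction.

\begin{theorem}\label{main}
For every $d\geq4$ and $n\geq1$ there is a matroid of rank $d$ with $2^n$ realizations over $\Q$ whose complex matroid Schubert varieties are pairwise not homotopy equivalent.
\end{theorem}
\begin{proof}
We take the matroid $M$ and the realizations $v^\varepsilon$ constructed above. Let $f:Y(v^\varepsilon)\to Y(v^{\varepsilon'})$ be a homotopy equivalence. Complex conjugation acts on $Y(v^\varepsilon)$ and sends each $y_e$ to $-y_e$. So, by Proposition \ref{rigid}, we may assume that $f^*y_e=y_e$ for all $e\in E_1$. By Proposition \ref{marked} and Theorem \ref{obstruction},
$$\varepsilon_i\varepsilon'_i=\chi_{v^\varepsilon,v^{\varepsilon'}}(t_i)=1$$
for every $i$. Therefore $\varepsilon=\varepsilon'$.
\end{proof}

\end{document}
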